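\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Afont}{\mathcal{A}}
\newcommand{\Dfont}{\mathcal{D}}
\newcommand{\Kfont}{\mathcal{K}}
\newcommand{\Xfont}{\mathcal{X}}
\newcommand{\Yfont}{\mathcal{Y}}

\begin{document}

\title{Level sets of the resolvent norm: necessary and sufficient
conditions\footnote{MSC2020 subject classification 47A10, 46B20, 46B03}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that a Banach space $X$ carries a densely defined operator with
a compact resolvent whose norm is constant on an open set if and only if $X$
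is separable and there are unit vectors $x\in X$, $g\in X^*$ with $g(x)=0$ at
which the unit spheres of $X$ and $X^*$ are flat in infinitely many
independent complex directions. Such operators, and bounded ones with the
same resolvent behaviour, are shown to exist on a space that is isometric to
a Hilbert space on a subspace of co-dimension $1$. The closed operators whose
resolvent norm becomes constant on an open set after a change of norm are
also characterized. For a bounded operator this can be achieved in every
bounded component of the resolvent set, which is the converse of a theorem
of Globevnik.
\end{abstract}

\section{Introduction}

Let $A$ be a closed densely defined operator in a complex Banach space
$X\ne\{0\}$, with resolvent set $\rho(A)$ and resolvent
$R(\lambda)=(A-\lambda I)^{-1}$. The two usual versions of the
$\varepsilon$--pseudospectrum of $A$, given by $\|R(\lambda)\|>1/\varepsilon$
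and by $\|R(\lambda)\|\ge 1/\varepsilon$, differ by the set
\begin{equation}\label{level}
\{\lambda\in\rho(A):\ \|R(\lambda)\|=1/\varepsilon\}.
\end{equation}
We say that $A$ has a \emph{plateau} if this set has an interior point for
some $\varepsilon$. At such a value of $\varepsilon$ the pseudospectrum
changes discontinuously.

J.~Globevnik \cite{G2} proved that a bounded operator has no plateau in the
unbounded component of its resolvent set, and none at all if $X$ is complex
uniformly convex. E.~Shargorodsky extended the latter result to generators of
$C_0$ semigroups \cite{S2}. He also found a bounded operator on a Banach
space and an unbounded operator on a Hilbert space that do have plateaus
\cite{S1}, and a bounded example on a strictly convex space was given in
\cite{SS}. S.~B\"ogli and P.~Siegl \cite{BS} showed that in a complex
uniformly convex space a plateau can only occur at the global minimum of the
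resolvent norm. In Hilbert spaces these results have recently been
supplemented by local growth estimates \cite{CGJ}.

Operators with compact resolvents were studied by E.~B.~Davies and
E.~Shargorodsky \cite{DS}. Their main result, \cite[Theorem~2.2]{DS}, excludes
plateaus when $X$ or $X^*$ is complex strictly convex. They constructed an
example with a plateau, and a bounded one as well, on a space with a Hilbert
subspace of co-dimension $2$. They also proved that neither exists on the sum
of a Hilbert space and $\C$ with an absolute norm.

Here we replace the sufficient condition of \cite{DS} by one that is
necessary and sufficient. For a unit vector $x\in X$ let
\[
E(x)=\{y\in X:\ \|x+\zeta y\|\le 1 \text{ for all sufficiently small }
\zeta\in\C\}.
\]
This linear subspace was introduced by Globevnik (see \cite{G1}). Complex
strict convexity means that $E(x)=\{0\}$ for every unit vector $x$.

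\begin{definition}
Unit vectors $x\in X$ and $g\in X^*$ form a \emph{flat pair} if $g(x)=0$ and
both $E(x)\subset X$ and $E(g)\subset X^*$ are infinite-dimensional.
\end{definition}

Theorem~\ref{main} states that $X$ carries an operator with a compact
resolvent and a plateau precisely when $X$ is separable and has a flat pair.
One consequence is that co-dimension $2$ is not the smallest possible:
Theorem~\ref{hyper} gives both kinds of example on a space with a Hilbert
subspace of co-dimension $1$. What drives the negative results of
\cite[Section~3]{DS} is the assumption that the norm is an absolute sum, and
Theorem~\ref{abs} extends them under that assumption to every finite
co-dimension. In Section~\ref{renorm} we fix the operator and vary the norm.
Theorem~\ref{crit} decides when a plateau can be created in this way, and
Theorem~\ref{conv} shows that for bounded operators Globevnik's obstruction
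is the only one.

The letter $B$ is reserved for bounded operators, $\Ball_X$ is the closed
unit ball of $X$, and $x\otimes g$ is the operator $v\mapsto g(v)x$. When
$0\in\rho(A)$ we write $R=R(0)$. The geometric facts that we need are
collected in Appendix~A. The table below is a rough guide to the results;
$\exists$ marks the existence of a plateau, N its absence, and
$\Leftrightarrow$ a characterization.
\begin{center}
\begin{tabular}{clcl}
\textbf{Theorem}&\textbf{Space}&\textbf{Type}&\textbf{Operator}\\
\ref{main} & any & $\Leftrightarrow$ & compact resolvent;\\
\ref{size} & reflexive & N & compact resolvent,
 $\|R(\lambda)\|\not\to\infty$;\\
\ref{hyper} & Hilbert on a hyperplane & $\exists$ & compact resolvent, or
 bounded;\\
\ref{abs} & $Y\oplus_N F$, $\dim F<\infty$ & N & compact resolvent, or
 generator;\\
\ref{crit} & any, renormed & $\Leftrightarrow$ & closed;\\
\ref{conv} & any, renormed & $\Leftrightarrow$ & bounded.
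\end{tabular}
\end{center}

\section{Main results}

If $\|R(\lambda)\|=M$ near $\lambda_0$, then passing from $A$ to
$M(A-\lambda_0I)$ reduces matters to $\lambda_0=0$, $M=1$. The first lemma is
a case of \cite[Lemma~1.1]{GV}.

\begin{lemma}\label{GV}
If $0<r<1$, $\|R\|=1$ and $\|R(\lambda)\|\le1$ for $|\lambda|\le r$, then
\[
\|R+\zeta R^{k+1}\|\le 1,\qquad |\zeta|\le r^k/2,\ \ k\ge1 .
\]
\end{lemma}
\begin{proof}
Let $|\xi|\le1$. The average of $R(re^{i\theta})=\sum_j r^je^{ij\theta}R^{j+1}$
against the probability measure
$(1+\mathrm{Re}(\xi e^{-ik\theta}))\,d\theta/2\pi$ equals
$R+\frac12\xi r^kR^{k+1}$.
\end{proof}

The second lemma produces plateaus. It is modelled on the weighted shifts of
\cite{S1,DS}, in which one weight dominates all the others. The sets $C_x$
and $C_g$ are defined in \eqref{Cx}.

\begin{lemma}\label{plateau}
Let $x\in X$, $g\in X^*$ be unit vectors with $g(x)=0$, and let
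$S=x\otimes g$. Let $r>0$ and $\varepsilon=1/(8+8r)$. Suppose the bounded
operators $T_1,T_2$ satisfy
\[
T_1\Ball_X\subset\varepsilon C_x,\qquad
T_2^*\Ball_{X^*}\subset\varepsilon C_g,\qquad ST_1=T_2S=T_2T_1=0,
\]
and put $R=S+T_1+T_2$. Then for $|\lambda|\le r$ the operator $I-\lambda R$
is invertible and $\|R(I-\lambda R)^{-1}\|=1$.
\end{lemma}
\begin{proof}
Since $\|T_i\|\le\varepsilon$, the operators $V_i=(I-\lambda T_i)^{-1}$ exist
and $\|V_i\|\le2$. Put $U_2=(I+\lambda S)V_2$ and $U_1=V_1U_2$. Both have
norm at most $1/(2\varepsilon)$. We have $S^2=0$ and
\[
I-\lambda R=(I-\lambda T_2)(I-\lambda S)(I-\lambda T_1).
\]
Hence
\[
(I-\lambda R)^{-1}=U_1=U_2+\lambda T_1U_1
=I+\lambda(S+U_2T_2+T_1U_1),
\]
so that $R(I-\lambda R)^{-1}=S+D$ with $D=T_1U_1+U_2T_2$.

If $v\in\Ball_X$, then $2T_1U_1v\in C_x$, and \eqref{face} gives
$\|S\pm2T_1U_1\|\le1$. If $h\in\Ball_{X^*}$, then $2T_2^*U_2^*h\in C_g$ and
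$S^*h=h(x)g$, so $\|S\pm2U_2T_2\|\le1$ for the same reason. Averaging, we get
$\|S\pm D\|\le1$. As $2=\|2S\|\le\|S+D\|+\|S-D\|$, it follows that
$\|S+D\|=1$.
\end{proof}

\begin{theorem}\label{main}
The following properties of a Banach space $X$ are equivalent.
\begin{enumerate}
\item[(i)] Some closed densely defined operator in $X$ with a compact
resolvent has a plateau.
\item[(ii)] $X$ is separable and has a flat pair.
\item[(iii)] For every $r>0$ there is a closed densely defined operator $A$
in $X$ with a compact resolvent and empty spectrum such that
$\|(A-\lambda I)^{-1}\|=1$ for $|\lambda|\le r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iii) implies (i).

\emph{Part 1.} Assume (i), normalized as in Lemma~\ref{GV}. The operator $R$
is compact and has dense range, so $X$ is separable. As in the proof of
\cite[Theorem~2.2]{DS}, choose unit vectors $u_n$ such that $Ru_n$ converges
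to a unit vector $x$. Take $f\in X^*$ with $\|f\|=f(x)=1$ and put $g=R^*f$.
Then $\|g\|=1$, because $\|R\|=1$ and $g(u_n)\to1$. The identities
\[
x+\zeta R^kx=\lim_{n\to\infty}(R+\zeta R^{k+1})u_n,\qquad
g+\zeta (R^*)^kg=(R+\zeta R^{k+1})^*f
\]
and Lemma~\ref{GV} show that $R^kx\in E(x)$ and $(R^*)^kg\in E(g)$ for all
$k\ge1$. By \eqref{kill},
\begin{equation}\label{mom}
f(x)=1,\qquad f(R^kx)=0,\quad k\ge1 .
\end{equation}
In particular $g(x)=f(Rx)=0$.

Let $p(z)=z^mq(z)$ be a polynomial with $q(0)\ne0$. By \eqref{mom},
$f(q(R)x)=q(0)$, so $q(R)x\neq0$ and $q(R^*)f\ne0$. Both $R$ and $R^*$ are
injective, the latter because $R$ has dense range. Hence $p(R)x\ne0$ and
$p(R^*)f\neq0$. Thus the vectors $R^kx$ are linearly independent, and so are
the functionals $(R^*)^kg$. This proves (ii).

\emph{Part 2.} Assume (ii). Let $(x,g)$ be a flat pair and let
$(e_{j,k},e^*_{j,k})$, $j\ge0$, $k\in\mathbb Z$, be the biorthogonal system
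of Lemma~\ref{basis}. Given $r$, let $S$ and $\varepsilon$ be as in
Lemma~\ref{plateau}; thus $S=e_{0,1}\otimes e^*_{0,0}$. Put
\[
T_1=\sum_{k\ge0,\ (j,k)\ne(0,0)}w_{j,k}\,e_{j,k+1}\otimes e^*_{j,k},\qquad
T_2=\sum_{k<0,\ j\ge0}w_{j,k}\,e_{j,k+1}\otimes e^*_{j,k}.
\]
In the first sum $e_{j,k+1}\in E(x)$, and in the second $e^*_{j,k}\in E(g)$.
With $p_x$, $p_g$ as in Appendix~A, we can therefore choose the weights
$w_{j,k}>0$ so small that, over the respective index sets,
\[
\sum w_{j,k}\,p_x(e_{j,k+1})\|e^*_{j,k}\|\le\varepsilon,\qquad
\sum w_{j,k}\|e_{j,k+1}\|\,p_g(e^*_{j,k})\le\varepsilon .
\]
We also require
\begin{equation}\label{small}
w_{j,k}\le 1/|k|,\qquad w_{j,k}\|e^*_{j,k}\|\le1\qquad\text{for }k<0,
\end{equation}
and set $w_{0,0}=1$. Both series converge in norm, so $R=S+T_1+T_2$ is
compact. The inclusions required in Lemma~\ref{plateau} hold because $C_x$
and $C_g$ are closed, and $ST_1=T_2S=T_2T_1=0$ by biorthogonality.

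\emph{Part 3.} The range of $R$ contains every $e_{j,k}$ and so is dense.
Suppose $Rv=\mu v$, and put $v_{j,k}=e^*_{j,k}(v)$. Then
$w_{j,k}v_{j,k}=\mu v_{j,k+1}$. If $\mu=0$, all $v_{j,k}$ vanish. If
$\mu\ne0$, then
\[
v_{j,k}=\mu^{-m}w_{j,k-1}\cdots w_{j,k-m}\,v_{j,k-m}\to0
\quad\text{as } m\to\infty
\]
by \eqref{small}. In either case $v=0$. So the compact operator $R$ is
injective and its spectrum is $\{0\}$. It follows that $A=R^{-1}$, defined on
the range of $R$, is closed and densely defined, and that
$(A-\lambda I)^{-1}=R(I-\lambda R)^{-1}$ for all $\lambda\in\C$.
Lemma~\ref{plateau} now gives (iii).
\end{proof}

\begin{remark}\rm
Part 1 only uses that the resolvent norm has a local maximum. Hence the
conclusion of \cite[Theorem~2.2]{DS} holds on every space without a flat
pair, for instance whenever all the subspaces $E(\cdot)$ of $X$, or all those
of $X^*$, are finite-dimensional.

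On the other hand, flat pairs occur in classical spaces. In $C^1[0,1]$ with
the norm $\|v\|_\infty+\|v'\|_\infty$, take $x(t)=t^2/3$ and $g(v)=v(0)$.
Then $E(x)$ contains all $C^1$ functions supported in $[0,1/2]$, and $E(g)$
contains all the functionals $v\mapsto v'(t)$. So (iii) holds on this space.
\end{remark}

The next result shows that, in a reflexive space, the discs in (iii) cannot
be replaced by any unbounded set.

\begin{theorem}\label{size}
Let $A$ have a compact resolvent whose norm equals $M$ on a non-empty open
set. Then $\|R(\lambda)\|\ge M$ for all $\lambda\in\rho(A)$. If $X$ is
reflexive, then $\|R(\lambda)\|\to\infty$ as $|\lambda|\to\infty$ in
$\rho(A)$.
\end{theorem}
\begin{proof}
We keep the normalization and notation of Part 1 above. By \eqref{mom},
$f(R(\lambda)x)$ vanishes near $0$, and hence on the connected set $\rho(A)$.
Since $R(\lambda)=R+\lambda R(\lambda)R$, we get $f(R(\lambda)u_n)\to1$ for
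all $\lambda\in\rho(A)$, which proves the first claim.

If $X$ is reflexive, a weak cluster point $u$ of $(u_n)$ satisfies
$f(R(\lambda)u)\equiv1$. Suppose $|\lambda_m|\to\infty$ and
$\|R(\lambda_m)\|$ is bounded. Then
$R(\lambda_m)v=\lambda_m^{-1}(R(\lambda_m)Av-v)\to0$ for $v\in\Dom(A)$, and
by density $R(\lambda_m)u\to0$. This is a contradiction.
\end{proof}

\section{Finite co-dimension}

A flat pair can be created by an arbitrarily small change of the norm that
leaves a given hyperplane untouched.

\begin{theorem}\label{hyper}
Let $Y$ be a closed hyperplane in an infinite-dimensional Banach space $X$,
and let $0<\varepsilon<1$. There is a norm $\|\cdot\|'$ with
\[
\|v\|\le\|v\|'\le(1-\varepsilon)^{-1}\|v\|\ \ (v\in X),\qquad
\|y\|'=\|y\|\ \ (y\in Y),
\]
such that $\Xfont=(X,\|\cdot\|')$ has a flat pair. If $X$ is separable, then
$\Xfont$ has property (iii) of Theorem~\ref{main}. If $X=\ell_2$, then for
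every $r>0$ there is also a bounded operator $B$ on $\Xfont$ with
$\|(B-\lambda I)^{-1}\|'=1$ for $|\lambda|\le r$.
\end{theorem}
\begin{proof}
\emph{Part 1.} Let $Y=\ker\phi$, $\|\phi\|=1$. Choose a unit functional $g_0$
that is not a multiple of $\phi$ and satisfies $\|g_0-\phi\|<1$. Put
$G=\Ball_Y\cup(1-\varepsilon)\Ball_X$. Then $\sup_G|g_0|<1$, so there is $u$
with $\|u\|<1$ and $g_0(u)>\sup_G|g_0|$. For $g=g_0/g_0(u)$ we have
\[
g(u)=1,\qquad \theta:=\sup\nolimits_G|g|\in(0,1).
\]
Let $D_0$ be the closed absolutely convex hull of $G\cup\{u\}$, and let
$s=\max\{1-\varepsilon,\|u\|\}<1$. Every point of $D_0$ is a limit of points
$(1-t)y+tv$ with $y\in\Ball_Y$, $\|v\|\le s$, $0\le t\le1$. If the limit has
norm $1$, then $t\to0$ and the limit lies in $Y$. So a unit vector in
$\ker g\setminus Y$ does not belong to the closed set $D_0$. Shrinking it
slightly, we obtain $x\in\ker g\setminus D_0$ with $\|x\|<1$. By the
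Hahn--Banach theorem there is $f\in X^*$ with $f(x)=1$ and $|f|\le1$ on $D_0$.

\emph{Part 2.} Choose $\eta>0$ with $\eta\le1-\|x\|$ and
$\eta\|g\|\le\theta$, and put $G_1=x+\eta\Ball_{\ker f}$. Let $\|\cdot\|'$ be
the norm whose unit ball $D$ is the closed absolutely convex hull of
$G\cup G_1\cup\{u\}$. The relations between the two norms follow from
$G\subset D\subset\Ball_X$. Since $x\in D$ and $|f|\le1$ on $D$, we have
$\|x\|'=1$. Since $g(u)=1$ and $|g|\le\theta$ on $G\cup G_1$, we have
$\|g\|'=1$. Moreover, with $C_x$ and $C_g$ formed in the new norm,
\begin{equation}\label{two}
\eta\Ball_{\ker f}\subset C_x,\qquad
\{h\in X^*:\ h(u)=0,\ \|h\|\le1-\theta\}\subset C_g .
\end{equation}
Indeed, the first inclusion follows from $G_1\subset D$, and the second holds
because $|g+\zeta h|\le1$ on $G\cup G_1\cup\{u\}$ for $|\zeta|\le1$. So
$(x,g)$ is a flat pair, and Theorem~\ref{main} applies if $X$ is separable.

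\emph{Part 3.} Let $X=\ell_2$ and $Z=\ker f\cap\ker g$, so that
$X=\C u\oplus\C x\oplus Z$. Put $e_0=u$, $e_1=x$, and let
$(e_k)_{k\in\mathbb Z\setminus\{0,1\}}$ be an orthonormal basis of $Z$. Then
$(e_k)_{k\in\mathbb Z}$ is a Riesz basis, and $g(v)=v_0$ for
$v=\sum v_ke_k$. Define
\[
T_1v=\delta\sum_{k\ge1}v_ke_{k+1},\qquad T_2v=\delta\sum_{k<0}v_ke_{k+1}.
\]
We have $T_1X\subset\ker f$ and $T_2u=0$. By \eqref{two}, the hypotheses of
Lemma~\ref{plateau} hold in $\Xfont$ for small $\delta>0$. The operator
$R=x\otimes g+T_1+T_2$ is a bilateral shift with weights $1$ and $\delta$, so
it is invertible, and we take $B=R^{-1}$.
\end{proof}

For absolute sums (see Appendix~A) the situation is quite different. The case
$\dim F=1$ of the next theorem contains \cite[Theorems~3.2 and 3.3]{DS}, and
statement (b) also extends \cite[Theorem~3.2]{BS} to these sums.

\begin{theorem}\label{abs}
Let $\Yfont=Y\oplus_NF$, where $N$ is an absolute normalized norm and
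$\dim F<\infty$.
\begin{enumerate}
\item[(a)] If $Y$ and $Y^*$ are complex strictly convex, then no closed
densely defined operator in $\Yfont$ with a compact resolvent has a plateau.
\item[(b)] If $Y$ and $Y^*$ are complex uniformly convex, and a closed
densely defined operator $A$ in $\Yfont$ has $\|R(\lambda)\|=M$ on a non-empty
open set, then $\|R(\mu)\|\ge M$ for all $\mu\in\rho(A)$. In particular $A$
is neither bounded nor the generator of a $C_0$ semigroup.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Part 1.} Let $Y$ be complex strictly convex and let $x=(y,w)$ be a unit
vector in $Y\oplus_NF$ with $\dim E(x)=\infty$. Then $C_x\cap Y$ contains some
$y'\ne0$, and $s:=\max_{|\zeta|\le1}\|y+\zeta y'\|>\|y\|$. The convex
non-decreasing function $t\mapsto N(t,\|w\|)$ equals $1$ at $t=\|y\|$ and is
at most $1$ at $t=s$. So it equals $1$ on $[0,s]$. Hence $\|w\|=1$ and
$N(s,1)=1$.

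One cannot have $N(s,1)=N^*(s',1)=1$ with $s,s'>0$, because
$ss'+1\le N(s,1)N^*(s',1)$. Therefore, if $Y_1$ and $Y_2$ are complex
strictly convex, all the subspaces $E(\cdot)$ are finite-dimensional in at
least one of the spaces $Y_1\oplus_NF$ and $Y_2\oplus_{N^*}F^*$. Together
with Theorem~\ref{main}, this proves (a).

\emph{Part 2.} For (b), normalize as in Lemma~\ref{GV} and take ultrapowers
along a free ultrafilter $\mathcal U$ on $\mathbb N$. We have
\[
\Yfont_{\mathcal U}=Y_{\mathcal U}\oplus_NF,\qquad
(\Yfont^*)_{\mathcal U}=(Y^*)_{\mathcal U}\oplus_{N^*}F^*,
\]
and $Y_{\mathcal U}$, $(Y^*)_{\mathcal U}$ are complex strictly convex.
Bounded operators and their adjoints act coordinatewise, and the two spaces
are paired by $f(u)=\lim_{\mathcal U}f_n(u_n)$. Since $\|R\|=1$, there are
unit vectors $u\in\Yfont_{\mathcal U}$ and $f\in(\Yfont^*)_{\mathcal U}$ with
$f(Ru)=1$. Put $x=Ru$ and $g=R^*f$. These are unit vectors, and by
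Lemma~\ref{GV}, $R^ku\in E(x)$ and $(R^*)^kf\in E(g)$ for $k\ge2$. By Part 1,
one of $E(x)$, $E(g)$ is finite-dimensional.

Suppose it is $E(x)$. Then $W=\mathrm{span}\{R^ku:k\ge2\}$ is
finite-dimensional and invariant under $R$, and $f|_W=0$ by \eqref{kill}. For
$\mu\in\rho(A)$ the invertible operator $I-\mu R$ maps $W$ onto itself, so
\[
R(\mu)u=x+\mu(I-\mu R)^{-1}R^2u\in x+W .
\]
Thus $f(R(\mu)u)=1$ and $\|R(\mu)\|\ge1$. If $E(g)$ is finite-dimensional,
interchange the roles of $(u,R)$ and $(f,R^*)$. The last assertion follows
because the resolvent norm of a generator tends to $0$ as $\mu\to+\infty$.
\end{proof}

\section{Equivalent norms}\label{renorm}

Globevnik \cite{G2} studied when a vector-valued analytic function becomes
norm-constant under an equivalent norm on its target space. For resolvents we
allow only those norms on the space of operators that are induced by
equivalent norms on $X$.

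\begin{theorem}\label{crit}
Let $A$ be a closed densely defined operator in $X$ and let $\Omega$ be a
component of $\rho(A)$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some equivalent norm on $X$, the operator $A$ has a plateau in
$\Omega$.
\item[(ii)] There are bounded sequences $u_n\in X$, $f_n\in X^*$ such that
$f_n(R(\lambda)u_n)\to1$ for all $\lambda\in\Omega$.
\item[(iii)] For every compact $K\subset\Omega$ there is an equivalent norm
on $X$ for which the resolvent norm is constant on $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Part 1.} Clearly (iii) implies (i). Suppose $\|R(\lambda)\|=M$ near
$\lambda_0\in\Omega$ in some equivalent norm, and choose unit vectors
$u_n,f_n$ with $f_n(R(\lambda_0)u_n)\to M$. By Montel's theorem a subsequence
of the functions $f_n(R(\cdot)u_n)$ converges on $\Omega$, and by the maximum
principle the limit is the constant $M$. This gives (ii). In the rest of the
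proof we assume (ii), fix $K\neq\emptyset$, and suppose that $0\in\Omega$ and
$\|u_n\|\le1$.

\emph{Part 2.} Let $C=\max\{1,\max_K\|R(\lambda)\|\}$. It suffices to find
$b\ge1$ and sequences with $\|v_n\|\le1$, $\|h_m\|\le b$ such that, for
$M=bC^2$,
\begin{equation}\label{need}
\begin{gathered}
\limsup_{n\to\infty}\ \sup_m|h_m(v_n)|\le\frac1M,\qquad
\limsup_{n\to\infty}\ \sup_{m,\ \lambda\in K}|h_m(R(\lambda)v_n)|\le1,\\
\lim_{n\to\infty}h_n(R(\lambda)v_n)=1\quad(\lambda\in K).
\end{gathered}
\end{equation}
Indeed, consider the equivalent norm
\[
\|v\|'=\max\Big\{\|v\|,\ M\sup_m|h_m(v)|,\
\sup_{m,\ \lambda\in K}|h_m(R(\lambda)v)|\Big\}.
\]
For $\mu\in K$ we have
$\|R(\mu)v\|'\le\max\{C\|v\|,M\|v\|',bC^2\|v\|\}\le M\|v\|'$. By \eqref{need},
$\limsup\|v_n\|'\le1$ and $\liminf\|R(\mu)v_n\|'\ge M$. So $\|R(\mu)\|'=M$.

\emph{Part 3.} Let $\Afont$ be the closed unital algebra generated by $R$. It
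is commutative and separable, and by analytic continuation it contains
$R(\lambda)$ for all $\lambda\in\Omega$. By Vitali's theorem,
$f_n(R^ku_n)\to\delta_{k1}$ for $k\ge1$. After replacing $u_n$ by
$u_n-f_n(u_n)Ru_n$ and rescaling $u_n$ and $f_n$, this holds for $k=0$ too.
Thus $\tau(T)=\lim f_n(Tu_n)$ exists for all $T\in\Afont$, with
$\tau(R^k)=\delta_{k1}$ for $k\ge0$ and $\tau(R(\lambda))=1$ on $\Omega$.

Let $f$ be a weak* cluster point of $(f_n)$. By a diagonal argument we may
assume that, for all $T\in\Afont$, $\lim_mf_m(Tu_n)=f(Tu_n)$ for each $n$ and
the limits
\[
\alpha(T)=\lim_m\lim_nf_m(Tu_n),\qquad \beta(T)=\lim_nf(Tu_n)
\]
exist. All these limits are uniform on compact subsets of $\Afont$. Put
$\gamma=\tau-\beta$. For $\phi\in\Afont^*$ and $Q\in\Afont$ write
$\phi_Q(T)=\phi(QT)$.

Suppose some $Q\in\Afont$ has $\beta(QR)\ne0$ and $\beta(QR^k)=0$ for all
$k\ge2$. Normalize it so that $\beta(QR)=1$, and put $Q_1=Q(I-\beta(Q)R)$.
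Then $\beta_{Q_1}=\tau$, and \eqref{need} holds with $v_n=u_n$ and
$h_m=Q_1^*f$. We may therefore assume that, for $Q\in\Afont$,
\begin{equation}\label{star}
\beta(QR^k)=0\ \text{ for all }k\ge2\quad\Longrightarrow\quad\beta(QR)=0 .
\end{equation}

\emph{Part 4.} We claim that there are $P,Q\in\Afont$ with
\begin{equation}\label{PQ}
\gamma_P+\beta_Q=\tau,\qquad\beta(Q)=0,\qquad
\kappa:=\max_{\lambda\in K}|\beta(QR(\lambda))|<1 .
\end{equation}
Let $\Dfont$ be the linear space of those $D\in\Afont$ for which
$\beta_D=\gamma_{P_0}$ with some $P_0\in\Afont$. For such $D$, the first
equation in \eqref{PQ} holds with $Q=I+D$ and $P=I-P_0$. Note that
$R^k\in\Dfont$ for $k\ge2$, since $\tau_{R^k}=0$. Define
$J:\Afont\to\C\oplus C(K)$ by $JQ=(\beta(Q),\beta(QR(\cdot)))$.

Suppose $0$ is not in the closure of $J(I+\Dfont)$. By the Hahn--Banach
theorem there are $c\in\C$ and a measure $\nu$ on $K$ such that the operator
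$L=cI+\int R(\lambda)\,d\nu$ satisfies
\[
\beta(L)=1,\qquad \beta(LD)=0\quad(D\in\Dfont).
\]
Here $L=cI+RL'$ with $L'=\int(I+\lambda R(\lambda))\,d\nu\in\Afont$. We have
$\beta(LR^k)=0$ for $k\ge2$, and by \eqref{star} also for $k=1$. Hence
$\beta_L=\tau_R$. It follows that $\beta_{L-R}=\gamma_R$, so $L-R\in\Dfont$
and
\[
0=\beta(L(L-R))=\tau(R(L-R))=c .
\]
But then $L=RL'$, and $L'$ violates \eqref{star}.

So there are $Q_j\in I+\Dfont$ with $JQ_j\to0$. If $\beta$ vanishes on
$\Dfont$, then $\beta(Q_j)$ does not depend on $j$ and is therefore zero.
Otherwise fix $D_0\in\Dfont$ with $\beta(D_0)=1$ and replace $Q_j$ by
$Q_j-\beta(Q_j)D_0$. In both cases $Q=Q_j$ satisfies \eqref{PQ} for large $j$.

\emph{Part 5.} Put $b=1+(2\|P\|+\|Q\|)\sup_n\|f_n\|$ and $M=bC^2$. Let
$\Kfont=\{I\}\cup\{R(\lambda):\lambda\in K\}$ and
$\varepsilon=\frac13\min\{1/M,1-\kappa\}$. Choosing the terms one at a time
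and using the limits of Part 3, we pass to a subsequence such that, for all
$T$ in the compact set $P\Kfont$,
\[
|f_m(Tu_n)-\alpha(T)|\le\varepsilon\ \ (m<n),\qquad
|f_m(Tu_n)-\beta(T)|\le\varepsilon/n\ \ (m>n).
\]
Define $v_n=u_{2n}$ and $h_m=P^*(f_{2m}-f_{2m+1})+Q^*f$. For all large $n$,
all $m\ne n$ and all $T\in\Kfont$, we have
$|h_m(Tv_n)-\beta(QT)|\le3\varepsilon$. On the diagonal,
\[
h_n(Tv_n)\to\tau(PT)-\beta(PT)+\beta(QT)=\tau(T)
\]
uniformly for $T\in\Kfont$. In view of \eqref{PQ}, these two facts give
\eqref{need}.
\end{proof}

The necessity in our last theorem is Globevnik's result \cite{G2}. For the
sufficiency we apply Zenger's lemma to approximate eigenvectors, an idea
taken from \cite{AM}.

\begin{theorem}\label{conv}
Let $B$ be a bounded operator on $X$ and let $\Omega$ be a component of
$\rho(B)$. The conditions of Theorem~\ref{crit} hold if and only if $\Omega$
is bounded.
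\end{theorem}
\begin{proof}
\emph{Part 1.} Condition (ii) keeps $\|R(\lambda)\|$ away from $0$ on
$\Omega$, so it fails in the unbounded component. Let $\Omega$ be bounded,
and assume that $0\in\Omega$. Fix $n\in\mathbb N$. The convex hull of
$\{(z^{-1},\dots,z^{-n}):z\in\partial\Omega\}$ contains the origin of $\C^n$.
Otherwise there would be a polynomial $p$ with $p(0)=0$ and
$\mathrm{Re}\,p(1/z)>0$ on $\partial\Omega$. This contradicts the minimum
principle in the component of $(\C\cup\{\infty\})\setminus\overline\Omega$
that contains $\infty$. So there are distinct
$z_1,\dots,z_d\in\partial\Omega$ and numbers $a_j>0$ with
\[
\sum_ja_jz_j^{-k}=\delta_{k0},\qquad0\le k\le n .
\]

\emph{Part 2.} The $z_j$ lie on the boundary of the spectrum, so for each
$\eta>0$ there are unit vectors $v_j$ with $\|(B-z_jI)v_j\|\le\eta$. Below,
the implied constants do not depend on $\eta$. If $\ell_i$ are polynomials
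with $\ell_i(z_j)=\delta_{ij}$, then
$\ell_i(B)v_j=\delta_{ij}v_j+O(\eta)$. Hence
\[
|w_i|\le\|\ell_i(B)\|\,\Big\|\sum_jw_jv_j\Big\|+O(\eta)\sum_j|w_j|
\]
for all $w\in\C^d$. For small $\eta$ this gives
$\sum|w_j|=O(\|\sum w_jv_j\|)$, and in particular the $v_j$ are linearly
independent. Lemma~\ref{Zenger} provides $x=\sum w_jv_j\in\Ball_X$ and
$f\in\Ball_{X^*}$ with $w_jf(v_j)=a_j$. Since
$B^{-k}v_j=z_j^{-k}v_j+O(\eta)$, we get $f(B^{-k}x)=\delta_{k0}+O(\eta)$ for
$0\le k\le n$.

Taking $\eta$ small enough for each $n$, we obtain $x_n\in\Ball_X$ and
$f_n\in\Ball_{X^*}$ with $f_n(B^{-k}x_n)\to\delta_{k0}$ for every $k\ge0$.
For $u_n=Bx_n$,
\[
f_n(R(\lambda)u_n)=\sum_{k=0}^\infty\lambda^kf_n(B^{-k}x_n)\to1
\]
near $\lambda=0$, and hence on $\Omega$ by Vitali's theorem. This is (ii).
\end{proof}

\begin{remark}\rm
It follows that $X$ can be renormed so as to carry a bounded operator with a
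plateau if and only if some bounded operator on $X$ has a disconnected
resolvent set. We do not characterize the individual norms that admit a
bounded operator with a plateau, and flat pairs cannot do so. They are not
necessary, by the strictly convex example of \cite{SS}. Nor are they
sufficient: every bounded operator on the complex Gowers--Maurey space has
countable spectrum \cite{GM}, while Theorem~\ref{hyper} gives this space an
equivalent norm with a flat pair.
\end{remark}

\appendix
\section{Auxiliary results on complex convexity and biorthogonal systems}

For a unit vector $x$ in a Banach space $X$ let
\begin{equation}\label{Cx}
C_x=\{y\in X:\ \|x+\zeta y\|\le1\text{ for all }\zeta\in\C,\ |\zeta|\le1\}.
\end{equation}
This is a closed absolutely convex subset of $\Ball_X$ whose linear span is
$E(x)$. Its Minkowski functional $p_x$ is a norm on $E(x)$, and
$\|y\|\le p_x(y)$. We have
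\begin{equation}\label{face}
\|ax+y\|\le1,\qquad|a|\le1,\ y\in C_x .
\end{equation}
This is immediate for $|a|=1$ and follows for $|a|<1$ by convexity. Also
\begin{equation}\label{kill}
f\in X^*,\ \|f\|=f(x)=1\quad\Longrightarrow\quad f|_{E(x)}=0,
\end{equation}
since $|1+\zeta f(y)|\le1$ for all small $\zeta$ forces $f(y)=0$.

A space $Y$ is \emph{complex uniformly convex} if, for sequences in $Y$, the
conditions $\|x_n\|\to1$ and $\max_{|\zeta|\le1}\|x_n+\zeta y_n\|\le1$ imply
$y_n\to0$. It follows at once that the ultrapowers of such a space are
complex strictly convex.

A norm $N$ on $\C^2$ is \emph{absolute normalized} if $N(s,t)=N(|s|,|t|)$ and
$N(1,0)=N(0,1)=1$ (see \cite[\S21]{BD}). Such a norm is non-decreasing in
$|s|$ and $|t|$, and its dual $N^*$ is again absolute normalized. The space
$Y\oplus_NF$ is $Y\oplus F$ with the norm $N(\|y\|,\|w\|)$, and its dual is
$Y^*\oplus_{N^*}F^*$.

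The next lemma adapts the classical construction of a Markushevich basis
(see \cite[Section~1.f]{LT}).

\begin{lemma}\label{basis}
Let $(x,g)$ be a flat pair in a separable Banach space $X$. There is a
biorthogonal system $(e_{j,k},e^*_{j,k})$, $j\ge0$, $k\in\mathbb Z$, whose
vectors span a dense subspace and whose functionals separate points, such
that $e_{0,1}=x$, $e^*_{0,0}=g$, and
\[
e_{j,k}\in E(x)\ \text{ if }k\ge1,\ (j,k)\ne(0,1);\qquad
e^*_{j,k}\in E(g)\ \text{ if }k<0 .
\]
\end{lemma}
\begin{proof}
Since $g(x)=0$, we can choose $e_{0,0}$ and $e^*_{0,1}$ so that the two pairs
$(e_{0,0},g)$ and $(x,e^*_{0,1})$ are biorthogonal. Fix a dense sequence
$(v_n)$ in $X$ and a sequence $(h_n)$ in $X^*$ that separates points.

Given a finite biorthogonal system, let $Z$ be the common kernel of its
functionals and $W$ the annihilator of its vectors. Then $Z$ complements the
span of the vectors in $X$, and $W$ complements the span of the functionals
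in $X^*$. Any non-zero $e\in Z$, and any non-zero $e^*\in W$, belongs to a
pair $(e,e^*)\in Z\times W$ with $e^*(e)=1$, and such a pair enlarges the
system. At stage $n$ we add four pairs, updating $Z$ and $W$ after each:
\begin{enumerate}
\item one with $e\in E(x)\cap Z$;
\item one with $e^*\in E(g)\cap W$;
\item one in which $e$ is the $Z$-component of $v_n$;
\item one in which $e^*$ is the $W$-component of $h_n$.
\end{enumerate}
The first two choices are possible because $Z$ and $W$ have finite
co-dimension. In the last two we add an arbitrary admissible pair if the
component is zero. In the end every $v_n$ lies in the span of the vectors and
every $h_n$ in the span of the functionals. Label the pairs of the first kind
by the indices $(j,k)\ne(0,1)$ with $k\ge1$, those of the second kind by the
indices with $k<0$, and the remaining added pairs by $(j,0)$, $j\ge1$.
\end{proof}

\begin{lemma}[Zenger \cite{Z}]\label{Zenger}
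Let $v_1,\dots,v_d\in X$ be linearly independent, and let $a_j>0$,
$\sum a_j=1$. There are $w_j\in\C$ and $f\in\Ball_{X^*}$ such that
$\|\sum w_jv_j\|\le1$ and $w_jf(v_j)=a_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $w$ maximize $\prod|w_j|^{a_j}$ subject to $\|\sum w_jv_j\|\le1$. If
$\|\sum c_jw_jv_j\|\le1$, then $\sum a_j\log|1+t(c_j-1)|\le0$ for
$0\le t\le1$. Differentiating at $t=0$ gives $\mathrm{Re}\sum a_jc_j\le1$. So
the functional $\sum c_jw_jv_j\mapsto\sum a_jc_j$ has norm at most $1$, and
we extend it to $X$ by the Hahn--Banach theorem.
\end{proof}

\end{document}
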